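\documentclass[draftclsnofoot,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\C}{\mathcal C}
\newcommand{\X}{\mathcal X}
\newcommand{\RR}{\mathbb R}
\newcommand{\q}{\mathbf q}
\newcommand{\w}{\mathbf w}
\newcommand{\rr}{\mathbf r}
\newcommand{\cc}{\mathbf c}
\newcommand{\vv}{\mathbf v}
\newcommand{\bmu}{{\bm\mu}}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\title{Capacity of the UAV-Enabled $K$-User Broadcast Channel: $K$ Stops Are Sufficient and Necessary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wu, Xu, and Zhang showed that a hover-fly-hover (HFH) trajectory achieves the capacity region of the broadcast channel from a speed-limited unmanned aerial vehicle (UAV) to two users with free-space links and equal noise powers. They asked what happens with more users. We prove that, for any $K\ge2$, every achievable rate tuple is achieved with $K$ stops, the initial and final locations included, joined by $K-1$ maximum-speed flights. The user locations are arbitrary, the UAV may move in three dimensions, and unequal noise powers and general channel models are allowed. The number $K$ cannot be lowered for any placement of the users. We deduce this from an exact capacity formula for long but finite flights: for users with a common path-loss law and noise power, the sum rate lost to the speed limit is a weighted travelling-salesman length divided by the flight range. Thus HFH is not capacity-achieving for $K\ge3$. Finally, in the original two-user model, we show that every optimal trajectory hovers at most once unless it hovers directly above both users, and we describe the whole capacity region by three one-parameter families.
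\end{abstract}

\section{Introduction}
A base station carried by an unmanned aerial vehicle (UAV) can choose its channels by choosing its position. Moving towards one ground user (GU) usually takes it away from another, and a speed limit prevents free time-sharing among good positions. The capacity region of such a system is therefore a union over infinitely many trajectories, and it need not be convex. A basic question is how simple a capacity-achieving trajectory can be.

Wu, Xu, and Zhang \cite{WXZ} answered this question for the broadcast channel (BC) with two GUs, free-space path loss, and equal noise powers. Their main result \cite[Theorem 2]{WXZ} is that the UAV may hover at its initial location, fly once at maximum speed, and hover at its final location. They left open the extensions to unequal noise powers and other channel models, and whether this hover-fly-hover (HFH) structure remains optimal for more GUs.

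Later work established successive hover-and-fly structures for related problems. Hu \emph{et al.} \cite{Hu} split a trajectory on a line into a maximum-speed part and a speed-free part, and obtained at most $2K+1$ hovering locations for power transfer to $K$ nodes. Li and Xu \cite{LiXu} used this splitting to characterize the capacity region of the multiple access channel (MAC) with collinear GUs. They also observed that the proof in \cite{WXZ} does not extend beyond two GUs. The structure was carried to planar power transfer in \cite{Yuan}. For a secrecy problem with time division multiple access (TDMA), Wang \emph{et al.} \cite{Wang} obtained at most $K$ hovers between prescribed end points, hence $K+1$ flights. A count of $K$ hovers along a given path is also what Carath\'eodory's theorem suggests. It does not yield HFH, since it permits three flights when $K=2$. For long missions, the TDMA hovering bound \cite{WZZ} and trajectories built from shortest Euclidean tours \cite{multicast,Xie} give results that are exact in the limit of infinite duration.

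This paper treats the $K$-user BC with finite speed $V$ and finite duration $T$. Its results are the following.
\begin{itemize}
\item For GUs anywhere in the plane, with a common path-loss law and noise power, we find the capacity region exactly wherever all rates exceed an explicit threshold of order $1/(VT)$ (Theorem \ref{thm:long}). On this part of the boundary TDMA is optimal and the UAV must dwell above every GU. This answers the question of \cite{WXZ} negatively for all $K\ge3$. It also shows that computing the boundary is NP-hard.
\item For every $V$ and $T$, and essentially any channel model and flight region, $K$ stops and $K-1$ flights suffice (Theorem \ref{thm:main}). The new point is that both end points count among the $K$ stops. For $K=2$, this gives the HFH theorem without its assumptions on noise and propagation. By the first result, the count is optimal for every $K$.
\item In the model of \cite{WXZ}, we show that every optimal trajectory belongs to one of three one-parameter families (Theorem \ref{thm:two}). This replaces the three-dimensional search that \cite{WXZ} performs for each boundary point.
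\end{itemize}

Section II sets up the model. Sections III, IV, and V present the three results in turn, and Section VI lists what remains open. The longer proofs are in the appendices.

\emph{Notations:} Vectors are bold, $\|\cdot\|$ is the Euclidean norm, and $\preceq$ is the componentwise order. We write $\mathbf 1$ for the all-one vector, $\mathbf e_k$ for the $k$th unit vector, and $y^+=\max(y,0)$. A curve $\gamma$ has length $|\gamma|$ and length element $\mathrm ds$. Rates are in nats unless stated otherwise.

\section{System Model and Problem Formulation}
A UAV serves $K\ge2$ GUs, located at distinct points $\w_1,\dots,\w_K\in\RR^2$, during $[0,T]$. It moves in a closed set $\X\subseteq\RR^M$ at speed at most $V>0$. At a fixed altitude, $M$ is $1$ or $2$. Let $\C_f(\q)\subseteq\RR_+^K$ be the set of rate tuples available when the UAV is fixed at $\q$.

\begin{assumption}\label{as}
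The sets $\C_f(\q)$ are nonempty and uniformly bounded, and $\{(\q,\cc):\q\in\X,\ \cc\in\C_f(\q)\}$ is closed.
\end{assumption}

A \emph{policy} consists of a $V$-Lipschitz trajectory $\q:[0,T]\to\X$ and a Borel function $\cc$ with $\cc(t)\in\C_f(\q(t))$. As in \cite{WXZ}, the end points are free. The policy \emph{achieves} $\rr\in\RR_+^K$ if
\begin{equation}
\rr\preceq\frac1T\int_0^T\cc(t)\dd t .
\end{equation}
The achieved tuples form the region $\C(V,T)$. Given a rate profile $\bm\alpha\succeq\mathbf0$ with $\sum_k\alpha_k=1$, the corresponding boundary point is found from
\begin{equation}
\text{(P1)}:\quad \max\ \{r:\ r\bm\alpha\in\C(V,T)\}.
\end{equation}

Our principal example is the Gaussian BC with instantaneous power limit $P$. Let $n_k(\q)$ be the noise power of GU $k$ divided by its channel gain. If the GUs are labelled so that $n_1(\q)\le\dots\le n_K(\q)$, then $\C_f(\q)$ consists of the tuples with
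\begin{equation}
0\le c_k\le\ln\Big(1+\frac{p_k}{n_k(\q)+\sum_{j<k}p_j}\Big)
\end{equation}
for some powers $p_k\ge0$ with $\sum_kp_k\le P$. This set is convex, and $\C(V,T)$ is the capacity region of the UAV-enabled BC \cite{Tse,LG,WXZ}. In \cite{WXZ} it is written in the equivalent dual MAC form \cite{JVG}.

Assumption \ref{as} holds whenever the gains are bounded and upper semicontinuous, because $\C_f$ is continuous and monotone in the gains. Abrupt blockage is therefore allowed. One may also take for $\C_f$ a MAC region, a TDMA region, or an ergodic capacity region under fading, provided that it is bounded and varies continuously with $\q$.

\subsection{Basic Properties and $J$-Stop Trajectories}
For $\bmu\succeq\mathbf0$, let $F_\bmu(\q)=\max\{\bmu\cdot\cc:\cc\in\C_f(\q)\}$.

\begin{lemma}[\cite{Tse,LG}]\label{lem:F}
For the Gaussian BC,
\begin{equation}\label{eq:F}
F_\bmu(\q)=\int_0^P\max_k\frac{\mu_k}{z+n_k(\q)}\dd z .
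\end{equation}
If all $\mu_k>0$ and the maximizing index is unique for almost every $z$, the optimal tuple is unique. It is obtained by superposition coding, with power layer $z$ given to the maximizing GU.
\end{lemma}

The next lemma is a version of \cite[Lemma 3]{WXZ}.

\begin{lemma}\label{lem:mono}
Let $\X$ be an interval and let each $\C_f(x)$ be closed and convex. If a tuple is achieved with trajectory $x$, it is also achieved with the nondecreasing rearrangement $x^\uparrow$ of $x$.
\end{lemma}
\begin{proof}
The trajectory $x$ spends at least $(b-a)/V$ in every interval $(a,b)$ of its range, so $x^\uparrow$ is $V$-Lipschitz. With $t$ uniform on $[0,T]$, use at location $y$ the tuple $\mathbb E[\cc(t)\mid x(t)=y]\in\C_f(y)$. The average rates are unchanged.
\end{proof}

A \emph{$J$-stop trajectory} consists of $J$ hovers alternating with $J-1$ flights at speed $V$. The first hover begins at time $0$, and the last ends at time $T$. Any of these phases may have zero duration. The HFH trajectories of \cite{WXZ} are the unidirectional $2$-stop trajectories.

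\section{Exact Capacity with Large Flight Duration}
In this section, $\X\subseteq\RR^2$ is a closed convex set containing the GUs, and the channel is the Gaussian BC with
\begin{equation}
n_k(\q)=n(\|\q-\w_k\|),
\end{equation}
where $n$ is positive, continuous, and strictly increasing. For free-space propagation from altitude $H$, $n(s)$ is proportional to $H^2+s^2$. Put $S=P/n(0)$, $R=\ln(1+S)$, and
\begin{equation}
g(s)=R-\ln\Big(1+\frac{P}{n(s)}\Big),\qquad \ell(\q)=g\big(\min_k\|\q-\w_k\|\big).
\end{equation}
By \eqref{eq:F}, $F_{\mathbf 1}=R-\ell$. Thus $\ell(\q)$ is the sum rate lost by being at $\q$ instead of above a GU.

A \emph{tour} is a rectifiable plane curve, not necessarily closed, that passes through every $\w_k$. With $D=\min_{j\ne k}\|\w_j-\w_k\|$, define
\begin{equation}
L^*=\inf_{\text{tours }\gamma}\int_\gamma\ell\dd s,\qquad g_0=g(D/4),\qquad \theta=\frac{\pi SL^*}{g_0VT}.
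\end{equation}
The number $L^*$ depends on neither $V$ nor $T$.

\begin{theorem}\label{thm:long}
Let $\min_kr_k>\theta$. Then $\rr\in\C(V,T)$ if and only if
\begin{equation}\label{eq:exact}
\sum_{k=1}^Kr_k\le R-\frac{L^*}{VT}.
\end{equation}
If equality holds, then $\rr$ is Pareto optimal and is achieved by TDMA on a $K$-stop trajectory. Moreover, every policy achieving it spends a positive time at each of $\w_1,\dots,\w_K$.
\end{theorem}
\begin{proof}
See Appendix A.
\end{proof}

The difficulty lies in the converse. The UAV could shorten its path by staying away from a GU and serving it by superposition coding. The proof shows that the rate lost in this way exceeds the saving.

\begin{corollary}\label{cor:sharp}
Suppose that $\alpha_{\min}=\min_k\alpha_k>0$ and
\begin{equation}\label{eq:T0}
VT>\frac{L^*}{R}\Big(1+\frac{\pi S}{g_0\alpha_{\min}}\Big).
\end{equation}
Then the value of (P1) is $R-L^*/(VT)$, and no $J$-stop trajectory with $J<K$ attains it. In particular, HFH is not capacity-achieving if $K\ge3$.
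\end{corollary}
\begin{proof}
Condition \eqref{eq:T0} says that $\alpha_{\min}(R-L^*/(VT))>\theta$, so Theorem \ref{thm:long} applies. A $J$-stop trajectory spends a positive time at no more than $J$ points.
\end{proof}

\begin{corollary}\label{cor:np}
There is a constant $\epsilon_0>0$ such that approximating the value of (P1) within $\epsilon_0/K^2$ is NP-hard, even for $n(s)=1+s^2$, $P=V=1$, and equal $\alpha_k$.
\end{corollary}
\begin{proof}
See Appendix B.
\end{proof}

\begin{remark}
For two GUs, $L^*=2\int_0^{D/2}g(s)\dd s$. In \cite{WXZ}, TDMA is proved optimal as $T\to\infty$ and is observed numerically to be optimal on the middle part of the boundary at finite $T$. Theorem \ref{thm:long} proves this for all large $T$. The threshold $\theta$ is conservative, and does not cover the durations simulated there.
\end{remark}

\section{Optimal Trajectory for Any Speed and Flight Duration}
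\subsection{Number of Stops}
We now return to the general model and state the main result.

\begin{theorem}\label{thm:main}
Under Assumption \ref{as}, every $\rr\in\C(V,T)$ is achieved on a $K$-stop trajectory, with a constant rate tuple during each hover. Its path can be chosen as a subarc of the path of any policy that achieves $\rr$. If $\X$ is an interval and the sets $\C_f$ are convex, there is also a unidirectional $K$-stop trajectory achieving $\rr$.
\end{theorem}
\begin{proof}
See Appendix C.
\end{proof}

As in \cite{Hu,LiXu}, the proof separates the time needed to traverse the path from the spare time. The new step is to cut the path down until neither end can be discarded. Each end then occupies one of the $K$ nonzero slack variables at a vertex of a linear program. Only $K-2$ remain for intermediate hovers.

By Corollary \ref{cor:sharp}, $K$ cannot be replaced by $K-1$ for any placement of the GUs, even with free-space links and equal noise powers. On a line, Theorem \ref{thm:main} leaves $2K-1$ trajectory parameters: $K$ locations and $K$ hovering times, subject to the total duration.

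\subsection{Shape of the Flights}
In two or three dimensions, the flights need not be straight. The following necessary conditions come from Pontryagin's maximum principle. Optimal control and mechanical analogies were applied to other UAV problems in \cite{Gangula,mech}.

\begin{proposition}\label{prop:pmp}
Consider the Gaussian BC with $\X=\RR^M$ and positive, continuously differentiable $n_k$. For every policy that achieves a Pareto optimal tuple, there are a nonzero $\bmu\succeq\mathbf0$ and a constant $\lambda$ with the following properties.
\begin{enumerate}
\item $\bmu\cdot\cc(t)=F_\bmu(\q(t))$ for almost every $t$.
\item $F_\bmu(\q(t))\le\lambda$ for all $t$, with equality at $t=0$ and $t=T$. The speed is $V$ at almost every time at which the inequality is strict.
\item At a hover of positive duration, $\nabla F_\bmu=\mathbf0$ if this gradient exists.
\item Wherever $\nu=\lambda-F_\bmu$ is positive and continuously differentiable, the path obeys the ray equation $\frac{\mathrm d}{\mathrm ds}\big(\nu\frac{\mathrm d\q}{\mathrm ds}\big)=\nabla\nu$.
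\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix D.
\end{proof}

\section{Capacity Characterization with Two Users}
We finally take the model of \cite{WXZ}. After the reference gain and the noise power are absorbed into $P$, it reads
\begin{equation}
\X=\RR,\qquad n_1(x)=H^2+(x+d)^2,\qquad n_2(x)=H^2+(x-d)^2,
\end{equation}
where $d=D/2$. Write $A=H^2+d^2$ and $F_\rho=F_{(1,\rho)}$. For $\rho>1$, Lemma \ref{lem:F} gives the optimal powers
\begin{equation}\label{eq:p}
p_1(x)=\min\Big\{P,\ \frac{(n_2(x)-\rho n_1(x))^+}{\rho-1}\Big\},\qquad p_2(x)=P-p_1(x).
\end{equation}
The shape of $F_\rho$ is governed by the quartic
\begin{equation}
Q_\rho(x)=\rho\,n_1(x)(P+A-x^2)-(A-x^2)(P+n_2(x)).
\end{equation}

\begin{lemma}\label{lem:shape}
Let $\rho>1$. Then $F_\rho$ is continuously differentiable, has its unique global maximum at $d$, and decreases strictly on $[d,\infty)$. The set $\{x\in(-d,0):Q_\rho(x)<0\}$ is either empty or an interval $(a_\rho,m_\rho)$. In the first case, $F_\rho$ increases strictly on $(-\infty,d]$. In the second, it increases strictly on $(-\infty,a_\rho]$, with $F_\rho'<0$ on $(a_\rho,m_\rho)$ and $F_\rho'>0$ on $(m_\rho,d)$.
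\end{lemma}
\begin{proof}
See Appendix E.
\end{proof}

In the second case, each $a\in[a_\rho,m_\rho)$ has a unique partner $b(a)\in(m_\rho,d)$ with $F_\rho(b(a))=F_\rho(a)$. As $a$ increases, $b(a)-a$ decreases continuously and strictly to zero. We may thus define a policy $\mathcal M_\rho$, which uses the powers \eqref{eq:p} and the following trajectory.
\begin{itemize}
\item If $b(a_\rho)-a_\rho\le VT$, the UAV hovers at $a_\rho$ and then flies at speed $V$ to $b(a_\rho)$, arriving at time $T$.
\item Otherwise, it flies at speed $V$ from $a$ to $b(a)$, where $b(a)-a=VT$.
\end{itemize}

\begin{theorem}\label{thm:two}
Suppose that a policy achieves a Pareto optimal pair with $r_1,r_2>0$. Up to null sets, time reversal, and the reflection that exchanges the GUs, it is one of the following.
\begin{enumerate}
\item The UAV stays at a point $x\in(-d,0)$, with $p_2=P-p_1$ and
\begin{equation}\label{eq:static}
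p_1=\frac{P\,n_1(x)\,(d-x)}{P(d+x)+2d(A-x^2)}.
\end{equation}
\item The policy is $\mathcal M_\rho$ for some $\rho>1$.
\item The UAV flies at speed $V$ from $-b$ to $b$, where $b=\min(d,VT/2)$. Any spare time is divided between hovers at $-d$ and $d$. All power goes to the nearer GU.
\end{enumerate}
Consequently, $\C(V,T)$ consists of the nonnegative pairs dominated by $(R,0)$, by $(0,R)$, or by the rate pair of one of these policies or its reflection. Here $R=\ln(1+P/H^2)$.
\end{theorem}
\begin{proof}
See Appendix F.
\end{proof}

Each family has one parameter, namely $x$, $\rho$, or the division of the spare time. The boundary is their upper envelope; we do not claim that every member lies on it. The theorem shows that the HFH structure is necessary as well as sufficient. It also shows that two hovers occur only directly above the two GUs, and then only with TDMA.

\section{Concluding Remarks}
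For $K$ GUs, the HFH trajectory must be replaced by the $K$-stop trajectory. This many stops always suffice, and for long flights over GUs with a common channel law they are all needed. Two questions remain.
\begin{itemize}
\item What is the best threshold in Theorem \ref{thm:long}, and what replaces \eqref{eq:exact} when the noise powers differ?
\item For moderate $VT$ in the plane, Proposition \ref{prop:pmp} gives only necessary conditions on the flights. Corollary \ref{cor:np} limits what can be expected for large $K$, but a description like Theorem \ref{thm:two} may exist for $K=3$.
\end{itemize}

\section*{Appendix A: Proof of Theorem \ref{thm:long}}
Call a tour \emph{minimal} if $\int_\gamma\ell\dd s=L^*$. Since $\ell$ vanishes at the GUs, we first need to control the Euclidean length of tours.

\begin{lemma}\label{lem:short}
For every tour $\gamma$ there is a tour $\gamma'$ such that
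\begin{equation}\label{eq:short}
|\gamma'|\le\frac{\pi}{g_0}\int_{\gamma'}\ell\dd s,\qquad
\int_{\gamma'}(\ell-\eta)^+\dd s\le\int_\gamma(\ell-\eta)^+\dd s\quad\text{for all }\eta\ge0 .
\end{equation}
A minimal tour exists, and every minimal tour has length at most $\pi L^*/g_0$.
\end{lemma}
\begin{proof}
Let $a=D/2$. The open discs $B_k$ of radius $a$ about the points $\w_k$ are disjoint, and $\ell(\q)=g(\|\q-\w_k\|)$ on the closure of $B_k$. Delete the parts of $\gamma$ before its first and after its last visit to a GU. Call a maximal subarc inside some $B_k$ an \emph{excursion} if it comes closer than $a/2$ to $\w_k$. Each excursion has length at least $a/2$, so there are finitely many.

The first and last excursions join a centre to its circle. Replace each by the radius with the same ends. Any other excursion has both ends on the circle. Let $\Lambda$ be its length and $b$ its least distance from $\w_k$. If $\Lambda>\pi a$, replace it by a radial segment down to distance $b$, an arc of angle at most $\pi$ at that distance, and a radial segment back out. The new length is at most $2(a-b)+\pi b\le\pi a$. If the old excursion visited $\w_k$, so does the new one. The result is a tour $\gamma'$.

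To compare costs, let $m(y)$ be the length of the part of an excursion at distance greater than $y$ from $\w_k$. With $f=(g-\eta)^+$, the cost of the excursion is the Stieltjes integral $\int_0^am(y)\dd f(y)$. An old inner excursion has $m(y)=\Lambda$ for $y<b$, and $m(y)\ge2(a-y)$ for $b\le y<a$. Its replacement is shorter and has $m(y)=2(a-y)$ for $b\le y<a$. An end excursion has $m(y)\ge a-y$, with equality for a radius. Hence no $m(y)$ increases, which proves the second part of \eqref{eq:short}.

Each inner excursion of $\gamma'$ has length at most $\pi a$, and $\ell\ge g_0$ on a part of it of length at least $a$. Also, $\ell\ge g_0$ on half of each end excursion, and everywhere outside the excursions. This proves the first part of \eqref{eq:short}.

It follows that there is a minimizing sequence of tours of bounded length. The Arzel\`a--Ascoli theorem and lower semicontinuity of $\int\ell\dd s$ give a minimal tour.

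Finally, $m(y)$ tends to the length of the excursion as $y\downarrow0$. A replacement that shortens an excursion therefore lowers $m(y)$ strictly for all small $y$. Since $g$ is strictly increasing, it strictly lowers $\int\ell\dd s$. So does deleting an end of positive length. A minimal tour thus equals its own $\gamma'$, and the length bound follows.
\end{proof}

\emph{Achievability.} It suffices to treat equality in \eqref{eq:exact}. Take a minimal tour. We may assume that it lies in $\X$, because projection onto $\X$ increases neither lengths nor distances to the GUs. By minimality, it starts at a GU and ends as soon as all GUs have been visited.

Fly along the tour at speed $V$, giving all power to a nearest GU. This takes a time $\tau\le\pi L^*/(g_0V)$. Let $u_k$ be the integral of the rate of GU $k$ over this flight. Since $R\le S$,
\[
u_k\le R\tau\le T\theta<Tr_k,\qquad \sum_ku_k=R\tau-L^*/V .
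\]
At the first visit to $\w_k$, hover for $t_k=(Tr_k-u_k)/R>0$ and serve GU $k$ alone. Equality in \eqref{eq:exact} gives $\sum_kt_k=T-\tau$. This is a $K$-stop TDMA policy achieving $\rr$.

\emph{Converse.} Let $(\q,\cc)$ achieve $\rr$. Put $\delta=\max_k\min_t\|\q(t)-\w_k\|$, and let GU $j$ attain the maximum. Define
\[
\epsilon=\frac{n(\delta)-n(0)}{P+n(0)},\qquad\eta=\epsilon S,\qquad\bmu=\mathbf1+\epsilon\mathbf e_j .
\]
For $0\le z\le P$, we have $(1+\epsilon)(z+n(0))\le z+n(\delta)\le z+n_j(\q(t))$. Hence \eqref{eq:F} gives $F_\bmu(\q(t))\le R$. Also, $F_\bmu\le(1+\epsilon)(R-\ell)\le R-\ell+\eta$. Together these give
\begin{equation}\label{eq:point}
R-\bmu\cdot\cc(t)\ge(\ell(\q(t))-\eta)^+ .
\end{equation}
Furthermore,
\[
g(\delta)=\int_0^P\frac{n(\delta)-n(0)}{(z+n(0))(z+n(\delta))}\dd z\le\int_0^P\frac{n(\delta)-n(0)}{(z+n(0))^2}\dd z=\eta .
\]
Thus $(\ell-\eta)^+$ vanishes within distance $\delta$ of every GU.

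Turn the path of the UAV into a tour $\gamma$ by adding a straight round trip to each $\w_k$ from a point of closest approach. These trips contribute nothing to $\int(\ell-\eta)^+\dd s$. By the speed limit and Lemma \ref{lem:short},
\[
V\int_0^T(\ell(\q(t))-\eta)^+\dd t\ge\int_{\gamma'}(\ell-\eta)^+\dd s
\ge\Big(1-\frac{\pi\eta}{g_0}\Big)^{+}\int_{\gamma'}\ell\dd s\ge\Big(1-\frac{\pi\eta}{g_0}\Big)L^* .
\]
Averaging \eqref{eq:point} over $[0,T]$ now yields
\begin{equation}\label{eq:conv}
\sum_kr_k\le R-\frac{L^*}{VT}-\epsilon(r_j-\theta).
\end{equation}
This proves \eqref{eq:exact}. It also proves Pareto optimality in the case of equality, because any tuple dominating $\rr$ has all its entries above $\theta$.

\emph{Necessity of hovering.} Suppose that equality holds in \eqref{eq:exact}. Then \eqref{eq:conv} forces $\epsilon=0$, so the path of the UAV is itself a tour $\gamma$. We obtain
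\[
\frac{L^*}V\ge\int_0^T\big(R-\mathbf1\cdot\cc(t)\big)\dd t\ge\int_0^T\ell(\q(t))\dd t\ge\frac1V\int_\gamma\ell\dd s\ge\frac{L^*}V .
\]
All these inequalities are equalities. So $\gamma$ is minimal, $\mathbf1\cdot\cc=R-\ell$ almost everywhere, and the speed is $V$ almost everywhere away from the GUs.

By Lemma \ref{lem:short}, the time spent away from the GUs is at most $\pi L^*/(g_0V)$. During that time GU $k$ receives at most $T\theta<Tr_k$. At $\w_i$ with $i\ne k$, the sum rate $R$ is attained only by serving GU $i$ alone, by Lemma \ref{lem:F}. The UAV must therefore spend a positive time at $\w_k$. \qed

\section*{Appendix B: Proof of Corollary \ref{cor:np}}
A grid graph has a finite vertex set in $\mathbb Z^2$ and joins vertices at distance one. Deciding whether it has a Hamiltonian circuit is NP-complete \cite{IPS}. The same holds for Hamiltonian paths with free ends. Indeed, let $v$ be the leftmost vertex of the top row. Any Hamiltonian circuit uses the edge from $v$ to $v+(1,0)$, which we may assume is present. Add the vertices $v+(-1,1)$, $v+(0,1)$, $v+(1,1)$, and $v+(1,2)$. The new graph has a Hamiltonian path exactly when the old one has a Hamiltonian circuit.

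Place the GUs at the $K$ vertices of a connected grid graph, so that $D=1$. Let $\kappa=2\int_0^{1/2}g(s)\dd s$. A curve joining two GUs $\w_j,\w_k$ costs at least $\kappa$ inside their two discs of radius $1/2$. An edge of the graph costs exactly $\kappa$. If the two GUs are not adjacent, their distance is at least $\sqrt2$. The curve then also crosses the annulus $1/2<\|\q-\w_j\|<3/4$, which misses both discs and on which $\ell\ge g_0$. This costs a further $g_0/4$.

Order the GUs by their first visits on a tour. We see that $L^*=(K-1)\kappa$ if the graph has a Hamiltonian path, and $L^*\ge(K-1)\kappa+g_0/4$ otherwise. Traversing a spanning tree gives $L^*\le2K\kappa$. Hence \eqref{eq:T0} holds with $\alpha_k=1/K$ and $T=CK^2$, for a sufficiently large absolute integer $C$. By Corollary \ref{cor:sharp}, the values of (P1) in the two cases differ by at least $g_0/(4CK^2)$. Take $\epsilon_0=g_0/(10C)$. \qed

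\section*{Appendix C: Proof of Theorem \ref{thm:main}}
We begin with a discrete statement.

\begin{lemma}\label{lem:lp}
Let $K\ge2$, $\vv_1,\dots,\vv_N\in\RR^K$, and $0\le m_i\le T/N$. There are indices $a\le b$ and numbers $\tau_a,\dots,\tau_b$ such that
\begin{equation}\label{eq:lp}
\sum_{i=a}^b\tau_i=T,\quad\sum_{i=a}^b\tau_i\vv_i\succeq\frac TN\sum_{i=1}^N\vv_i,\quad\tau_a,\tau_b\ge0,\quad\tau_i\ge m_i\ \ (a<i<b),
\end{equation}
and $\tau_i>m_i$ for at most $K-2$ indices with $a<i<b$.
\end{lemma}
\begin{proof}
System \eqref{eq:lp} is solvable for $(a,b)=(1,N)$. Choose a pair for which it is solvable and $b-a$ is least. If $a=b$, we are done. Otherwise every solution has $\tau_a>0$, since a solution with $\tau_a=0$ would solve the system for $(a+1,b)$. Likewise $\tau_b>0$.

Maximize the first coordinate of $\sum_i\tau_i\vv_i$ subject to all constraints in \eqref{eq:lp} except the one on that coordinate. The feasible set is a nonempty polytope, and an optimal vertex solves \eqref{eq:lp}. Apart from the lower bounds on the variables, the polytope has $K$ constraints: one on time and $K-1$ on rates. At most $K$ lower bounds are therefore slack at a vertex. Two of them belong to $\tau_a$ and $\tau_b$.
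\end{proof}

Let $(\q,\cc)$ achieve $\rr$, and put $\omega(t)=\|\dot\q(t)\|/V\in[0,1]$. Divide $[0,T]$ into $N$ equal intervals $I_i$. Choose points $u_i\in I_i$ so that the step function with values $\cc(u_i)$ tends to $\cc$ in $L^1$ as $N\to\infty$. Such points exist. Indeed, for uniformly random $u_i$, the expected error is at most twice the $L^1$ distance between $\cc$ and its averages over the $I_i$, and this distance tends to zero.

Apply Lemma \ref{lem:lp} with $\vv_i=\cc(u_i)$ and $m_i=\int_{I_i}\omega\dd t$. If $a<b$, assign duration $\tau_a$ to $u_a$, duration $\tau_b$ to $u_b$, and duration $\tau_i-m_i$ to each intermediate $u_i$ for which this is positive. If $a=b$, assign duration $T$ to $u_a$. Repeating points with zero duration if necessary, we get times $s_1\le\dots\le s_K$, with $s_1=u_a$ and $s_K=u_b$, and durations $t_1,\dots,t_K\ge0$. Let $\mathbf y_j=\cc(s_j)$.

The interval $[s_1,s_K]$ differs from $\bigcup_{a<i<b}I_i$ by a set of measure at most $2T/N$. Since $\cc$ is bounded, the relations
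\begin{equation}\label{eq:limit}
\sum_{j=1}^Kt_j+\int_{s_1}^{s_K}\omega\dd t=T,\qquad
\sum_{j=1}^Kt_j\mathbf y_j+\int_{s_1}^{s_K}\omega\,\cc\dd t\succeq\int_0^T\cc\dd t
\end{equation}
hold up to errors that vanish as $N\to\infty$. The parameters $(s_j,t_j,\mathbf y_j)$ are bounded, so they converge along a subsequence. The limits satisfy \eqref{eq:limit} exactly. By Assumption \ref{as}, they also satisfy $\mathbf y_j\in\C_f(\q(s_j))$.

It remains to realize \eqref{eq:limit} by a policy. Let $\sigma(t)=\int_0^t\omega$ and $\phi(u)=\min\{t:\sigma(t)\ge u\}$. Then $\q\circ\phi$ is the original path traversed at speed $V$, and $\cc(\phi(u))\in\C_f(\q(\phi(u)))$. The image of Lebesgue measure under $\phi$ is $\omega\dd t$, so
\[
\int_{\sigma(s_1)}^{\sigma(s_K)}\cc(\phi(u))\dd u=\int_{s_1}^{s_K}\omega\,\cc\dd t .
\]
Follow $\q\circ\phi$ over $[\sigma(s_1),\sigma(s_K)]$ with rates $\cc\circ\phi$. At $u=\sigma(s_j)$, where the UAV is at $\q(s_j)$, insert a hover of duration $t_j$ with rates $\mathbf y_j$. By \eqref{eq:limit}, this $K$-stop policy lasts $T$ and achieves $\rr$.

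For the last assertion, apply Lemma \ref{lem:mono} first. A subarc of a monotone path is monotone. \qed

\section*{Appendix D: Proof of Proposition \ref{prop:pmp}}
Let $u$ range over the compact set of pairs consisting of a power allocation with sum at most $P$ and a decoding order. Let $\mathbf f(\q,u)$ be the corresponding successive-decoding rates of the dual MAC. Both $\mathbf f$ and $\nabla_\q\mathbf f$ are continuous. By duality \cite{JVG}, $\C_f(\q)$ is the set of nonnegative tuples dominated by some $\mathbf f(\q,u)$. Measurable selection gives $u(t)$ with $\cc(t)\preceq\mathbf f(\q(t),u(t))$. Pareto optimality forces equality almost everywhere.

The policy therefore maximizes $y_1(T)$ for the autonomous system
\[
\dot\q=\vv,\qquad\dot{\mathbf y}=\mathbf f(\q,u),\qquad\|\vv\|\le V,
\]
subject to $\mathbf y(0)=\mathbf0$ and $y_k(T)\ge Tr_k$ for $k\ge2$, with $\q(0)$ and $\q(T)$ free. The maximum principle \cite[Ch.~6]{Vinter} provides a constant $\bmu\succeq\mathbf0$ and an absolutely continuous $\bm\psi$, not both zero, such that
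\[
\dot{\bm\psi}=-\nabla_\q(\bmu\cdot\mathbf f),\qquad\bm\psi(0)=\bm\psi(T)=\mathbf0 .
\]
It also states that, almost everywhere, the controls maximize $\bm\psi\cdot\vv+\bmu\cdot\mathbf f$ and the maximum equals a constant $\lambda$. If $\bmu$ were zero, $\bm\psi$ would be zero too. So $\bmu\ne\mathbf0$.

Maximization over $u$ gives 1). Maximization over $\vv$ gives $\vv=V\bm\psi/\|\bm\psi\|$ where $\bm\psi\ne\mathbf0$. By continuity, $V\|\bm\psi(t)\|+F_\bmu(\q(t))=\lambda$ for all $t$. This proves 2).

For almost every $t$, the function $F_\bmu-\bmu\cdot\mathbf f(\cdot,u(t))$ is nonnegative and vanishes at $\q(t)$. Hence $\dot{\bm\psi}=-\nabla F_\bmu(\q(t))$ wherever that gradient exists. During a hover $\bm\psi=\mathbf0$, which gives 3). Where $\nu>0$, we have $V\bm\psi=\nu\,\mathrm d\q/\mathrm ds$ and $\mathrm ds=V\mathrm dt$, which gives 4). \qed

\section*{Appendix E: Proof of Lemma \ref{lem:shape}}
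Since $\rho>1$, the two terms under the maximum in \eqref{eq:F} agree for at most one $z$. We may therefore differentiate under the integral, and $F_\rho$ is continuously differentiable. The integrand is at most $\rho/(z+H^2)$, with equality only for $x=d$. So $d$ is the unique global maximum.

Both $n_k$ decrease for $x<-d$ and increase for $x>d$. Thus $F_\rho'>0$ on $(-\infty,-d)$ and $F_\rho'<0$ on $(d,\infty)$. On $[0,d)$ we have $p_1=0$, so $F_\rho'>0$.

We claim that $F_\rho'$ and $Q_\rho$ have the same sign on $(-d,0)$. We use
\[
n_1-(A-x^2)=2x(x+d),\qquad n_2-(A-x^2)=2x(x-d).
\]
If $p_1=0$, then $F_\rho'>0$ and $\rho n_1\ge n_2$, whence $Q_\rho\ge2Px(x-d)>0$. If $p_1=P$, then $F_\rho'<0$ and $\rho\le(P+n_2)/(P+n_1)$, whence
\[
Q_\rho\le\frac{P+n_2}{P+n_1}\,2Px(x+d)<0 .
\]
If $0<p_1<P$, then $p_1+n_1=4d|x|/(\rho-1)$ and $p_1+n_2=\rho(p_1+n_1)$. Up to an additive constant,
\[
F_\rho=(1-\rho)\ln|x|-\ln n_1+\rho\ln(P+n_2),\qquad\text{so}\qquad F_\rho'=\frac{Q_\rho}{|x|\,n_1(P+n_2)}.
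\]
This proves the claim.

The quartic $Q_\rho$ has leading coefficient $1-\rho<0$, and it is positive at $-\sqrt A$ and at $0$. It thus has a root below $-\sqrt A$ and a root above $0$. At most two roots, counted with multiplicity, lie in between. Hence the subset of $(-\sqrt A,0)$ on which $Q_\rho<0$ is empty or is the interval between two simple roots. Intersecting with $(-d,0)$ gives the remaining assertions. \qed

\section*{Appendix F: Proof of Theorem \ref{thm:two}}
Apply Proposition \ref{prop:pmp}. If one weight were zero, property 1) would give that GU zero rate. After scaling and reflection, we may take $\bmu=(1,\rho)$ with $\rho\ge1$. By Lemma \ref{lem:F}, the powers are \eqref{eq:p} if $\rho>1$. If $\rho=1$, all power goes to the nearer GU whenever $x\ne0$.

\emph{Constant trajectories.} Let the UAV stay at $x$, and suppose first that $\rho>1$. Then $F_\rho'(x)=0$ and $0<p_1<P$. The bound $p_1>0$ excludes $x\ge0$. The bound $p_1<P$ excludes $x\le-d$, since it makes $F_\rho'$ positive there. By Appendix E, $Q_\rho(x)=0$. Solving this equation for $\rho$ and substituting into \eqref{eq:p} gives \eqref{eq:static}.

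If $\rho=1$, both rates can be positive only at $x=0$. By reflection, assume $r_1\ge r_2$. At a location $x\le0$, the pair $(r_1,r_2)$ requires the total power
\[
n_1(x)(e^{r_1}-1)e^{r_2}+n_2(x)(e^{r_2}-1).
\]
Its derivative at $0$ is $2d[(e^{r_1}-1)e^{r_2}-(e^{r_2}-1)]>0$. A slightly negative $x$ therefore saves power, which contradicts Pareto optimality.

\emph{Monotone trajectories.} Reversing time if necessary, let the trajectory be nondecreasing, with range $[a,b]$ and $a<b$. Property 2) gives
\begin{equation}\label{eq:valley}
F_\rho(a)=F_\rho(b)=\lambda,\qquad F_\rho\le\lambda\ \text{ on }[a,b].
\end{equation}
Let $\rho>1$. By Lemma \ref{lem:shape}, \eqref{eq:valley} is possible only in the second case of that lemma, with $a\in[a_\rho,m_\rho)$ and $b=b(a)$. Then $F_\rho<\lambda$ on $(a,b)$, so this interval is crossed at speed $V$. Since $F_\rho'(b)>0$, property 3) forbids a hover at $b$. It permits a hover at $a$ only if $a=a_\rho$. The policy is thus $\mathcal M_\rho$.

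Let $\rho=1$. Then $F_1(x)=\ln\big(1+P/(H^2+(|x|-d)^2)\big)$, and \eqref{eq:valley} forces $a=-b$ with $b\le d$. Again $(a,b)$ is crossed at speed $V$. Property 3) permits hovering only if $b=d$. This is case 3) of the theorem.

\emph{General trajectories.} Let $x$ have range $[a,b]$ with $a<b$. By Lemma \ref{lem:mono}, $x^\uparrow$ achieves the same pair, so it crosses $(a,b)$ at speed $V$. The total time that $x$ spends in $(a,b)$ is therefore $(b-a)/V$. One passage between $a$ and $b$ already takes that long. By continuity, $x$ makes a single passage and is constant before and after it. Hence $x$ is monotone, and the previous case applies.

\emph{The capacity region.} Clipping a trajectory to $[-d,d]$ improves both channels. A sequence of clipped policies has a subsequence along which the trajectories converge uniformly and the rate functions converge weakly. The inequalities $\cc\succeq\mathbf0$ and $\bmu\cdot\cc\le F_\bmu(x)$, for rational $\bmu\succeq\mathbf0$, describe $\C_f(x)$ and pass to the limit. So $\C(V,T)$ is compact, and each of its points is dominated by a Pareto optimal pair. Such a pair is $(R,0)$, or $(0,R)$, or has two positive entries and is covered above. Conversely, all the listed policies are feasible. \qed

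\end{document}
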